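\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainagain}{Theorem}
\renewcommand{\themainagain}{\Alph{mainagain}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\setlist[enumerate,1]{label=\normalfont(\roman*)}

\newcommand{\wK}{\mathbf{wK4}}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\BW}{\mathbf{BW}}
\newcommand{\bw}{\mathit{bw}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
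\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\pr}{\mathrm{par}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Unification and Admissibility in Subframe Logics:\\ Selecting a Unifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt Fine's iterative selection, in the weakly transitive form due to Santschi and Vooijs, to the construction of unifiers.
It follows that unification with parameters is decidable in every decidable strongly cofinal subframe logic extending $\wK$, and in every decidable cofinal subframe superintuitionistic logic.
For $\wK$ itself we also obtain finite complete sets of unifiers and decidability of admissibility.
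The latter does not extend to all finitely axiomatizable subframe logics: for $n\geq4$, admissibility is $\Pi^0_1$-complete in the logic of width $n$ over each of $\IPC$, $\wK$, $\Kf$, $\Sf$, $\Grz$ and $\GL$.
\end{abstract}

\section{Introduction}

A classical theorem of Rybakov~\cite{Ryb84}, answering a question of Friedman~\cite{Fri75}, says that the admissible rules of intuitionistic logic $\IPC$ and of $\Sf$ form decidable sets.
Here, a \emph{unifier} of a formula is a substitution turning it into a theorem, and a rule $\varphi/\psi$ is \emph{admissible} if every unifier of $\varphi$ unifies $\psi$.
Rybakov later proved decidability of \emph{unification with parameters} for the same logics \cite{Ryb92,Ryb97}.
This problem, also known as solvability of logical equations, asks whether a formula has a unifier that leaves certain designated atoms fixed.

Both theorems have been extended to large families of transitive logics \cite{Ryb97,Ghi00,Jer15}.
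These extensions assume, in one form or another, that finite frames of the logic can be joined under a new root.
The subframe logics of Fine~\cite{Fin85} and the cofinal subframe logics of Zakharyaschev~\cite{Zak96} need not have such a property; the logics of bounded width \cite{Fin74} are the standard example.
As far as we know, it has been open whether either theorem holds for all finitely axiomatizable subframe logics, even above $\Sf$ or $\IPC$, and whether either holds for the logic $\wK$ of weakly transitive frames.

We answer these questions.
Our starting point is that an arbitrary solution of a formula in the universal model can be replaced by a definable one.

\begin{maintheorem}\label{A}
Let $\Lambda$ be a strongly cofinal subframe logic extending $\wK$, and let $\varphi$ be a formula with $m$ subformulas of the form $\Diamond\psi$.
The following are equivalent.
\begin{enumerate}
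\item $\varphi$ has a unifier in $\Lambda$.
\item Some valuation of the variables makes $\varphi$ true throughout the universal $\Lambda$-model over the parameters of $\varphi$.
\item $\varphi$ has a unifier in $\Lambda$ that sends the variables of $\varphi$ to formulas of modal depth at most $4m+8$ in the parameters of $\varphi$.
\end{enumerate}
\end{maintheorem}

The terminology is recalled in Section~\ref{sec:prelim}; every subframe logic and every cofinal subframe logic extending $\wK$ is covered.
The bound on the depth settles the unification problem.

\begin{maintheorem}\label{B}
Let $\Lambda$ be a strongly cofinal subframe logic extending $\wK$, or a cofinal subframe superintuitionistic logic.
Then unification with parameters in $\Lambda$ is decidable if and only if $\Lambda$ is decidable.
\end{maintheorem}

If new roots can be added freely, in which case we call the logic \emph{extensible}, Theorem~\ref{A} also describes all unifiers of a formula.

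\begin{maintheorem}\label{C}
In $\wK$, and in every decidable extensible strongly cofinal subframe logic extending it, a finite complete set of unifiers can be computed for each formula with parameters.
Hence admissibility of rules with parameters is decidable in these logics.
\end{maintheorem}

Extensibility cannot be dropped from this statement.
Write $\BW_n$ for the superintuitionistic logic of frames of width at most $n$, and $\Kf\BW_n$, $\Sf\BW_n$, etc.\ for its modal counterparts.
All of these are finitely axiomatizable, decidable subframe logics.

\begin{maintheorem}\label{D}
For every $n\geq4$, the set of admissible parameter-free rules of each of $\BW_n$, $\wK\BW_n$, $\Kf\BW_n$, $\Sf\BW_n$, $\Grz\BW_n$ and $\GL\BW_n$ is $\Pi^0_1$-complete.
In particular, it has no recursively enumerable basis.
\end{maintheorem}

Thus, of Rybakov's two theorems, the one on unification holds for all decidable subframe logics extending $\wK$ or $\IPC$, while the one on admissibility fails for some of the most familiar among them.

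The method behind Theorem~\ref{A} is the iterative selection of Fine~\cite{Fin85}, as developed for weakly transitive models by Santschi and Vooijs~\cite{SV26}.
One works downwards through a model, alternately selecting a definable top layer and discarding the points that have become eliminable.
There the valuation is given, and the outcome is a finite model.
In our setting the valuation is the unknown, and we define it during the selection.
The subframe property ensures that the points selected so far form a model on a frame of the logic.
This model maps back into the universal model, where the given solution tells us which values to use.

Extending a valuation definably, layer by layer, over a universal model is an idea of Rybakov~\cite{Ryb97}, and subreductions were applied to admissibility by Je\v{r}\'abek~\cite{Jer09}.
The closest predecessors of Theorems~\ref{B} and~\ref{C} are Rybakov's results and those of Je\v{r}\'abek~\cite{Jer15} on cluster-extensible logics.
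The latter are transitive and include logics of bounded branching, which are not covered here.
Our derivation of Theorem~\ref{C} follows Ghilardi's method of projective approximations \cite{Ghi99,Ghi00}, with Theorem~\ref{A} in place of his construction of projective unifiers.

On the negative side, Chagrov~\cite{Cha92} designed a decidable modal logic with undecidable admissibility.
Wolter and Zakharyaschev~\cite{WZ08} proved undecidability of unification for logics with the universal modality, and Pawlowski~\cite{Paw26} has recently done so for $\mathbf K$.
The proof of Theorem~\ref{D} borrows two ideas from distributed computing: the reduction from contractibility of loops \cite{GK99,HR97}, and the use of two independent counters whose values are compared locally \cite{Gim22}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:towards} adapts eliminability and top layers to an unknown valuation, and Section~\ref{sec:construction} carries out the selection.
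Section~\ref{sec:projective} provides the solutions needed for complete sets of unifiers, while Section~\ref{sec:grids} encodes an undecidable problem in rules.
Theorems~\ref{A}--\ref{D} are assembled in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

For background on modal and intuitionistic Kripke semantics we refer to \cite{CZ97}.
Modal logics are normal and extend $\wK=\mathbf K\oplus(p\land\Box p\to\Box\Box p)$.
We take $\Diamond$ as primitive and abbreviate $\chi\land\Box\chi$ to $\boxdot\chi$.

There are infinitely many atoms of each of two kinds, \emph{variables} and \emph{parameters}.
A logic is closed under replacing atoms of either kind by formulas, but a \emph{substitution} acts on variables only.
A substitution $\sigma$ is a \emph{unifier} of $\varphi$ in $\Lambda$ if $\sigma\varphi\in\Lambda$.
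A set of unifiers of $\varphi$ is \emph{complete} if for every unifier $\sigma$ of $\varphi$ there are a member $\theta$ and a substitution $\rho$ with $\sigma x\leftrightarrow\rho\theta x\in\Lambda$ for all variables $x$.

All frames $\langle W,R\rangle$ are \emph{weakly transitive}: $wRvRu$ implies $wRu$ or $w=u$.
We say that $w$ \emph{sees} $v$ if $wRv$, and write $R(w)$ for the set of such $v$.
We write $w\leq v$ if $w=v$ or $wRv$.
This is a preorder, and upsets, clusters, chains, antichains, $\up$ and $\down$ refer to it.
Distinct points of a cluster see each other, and they see the same points outside the cluster.
A cluster $C\subseteq D$ is \emph{final} in $D$ if $\up C\cap D=C$.
A frame has \emph{width at most $n$} if no set $\up w$ contains an antichain of $n+1$ points.

A set $Y\subseteq W$ is \emph{cofinal} if $\down Y=W$, and \emph{strongly cofinal} if, in addition, $wRvRy\in Y$ implies that $w$ sees a point of $Y$.
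A logic is a \emph{subframe logic} if the class of models in which all its theorems are true everywhere is closed under restriction to definable subsets.
Restricting only to cofinal, or strongly cofinal, definable subsets gives the wider classes of \emph{cofinal subframe} and \emph{strongly cofinal subframe} logics.
We use two facts about them.

\begin{proposition}\label{prop:subframe}
Let $\Lambda$ be a strongly cofinal subframe logic extending $\wK$.
\begin{enumerate}
\item $\Lambda$ is the logic of its finite frames.
\item The restriction of a $\Lambda$-frame to a cofinal union of clusters is a $\Lambda$-frame.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (i) is the finite model property established in \cite[Theorem~5.9]{BGJ11} and \cite[Theorem~7.14]{BB12}; see \cite{SV26} for a proof by selection.
For (ii), let $Y$ be a cofinal union of clusters and $wRvRy\in Y$.
If $w$ does not see $y$, then $w=y$, so $v$ is in the cluster of $y$ and hence in $Y$.
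Thus $Y$ is strongly cofinal, and it can be made definable by an atom not occurring in the formula under consideration.
\end{proof}

Let $\Lambda$ be as above and $P$ a finite set of parameters.
A \emph{$P$-model} is a $\Lambda$-frame in which every set $\up w$ is finite, together with a valuation of $P$.
We write $\pr(w)$ for the set of parameters true at $w$.
The \emph{universal $\Lambda$-model} $\fU$ over $P$ is the quotient by bisimilarity of the disjoint union of all finite $P$-models.
It is itself a $P$-model.
Each point of a $P$-model $\fN$ is bisimilar to exactly one point of $\fU$, and this defines a bounded morphism $u_\fN\colon\fN\to\fU$.
By Proposition~\ref{prop:subframe}(i), a formula over $P$ that is true throughout $\fU$ belongs to $\Lambda$.

For an intuitionistic formula $\chi$, let $\chi^*$ be obtained by prefixing $\boxdot$ to every atom and every implication.
Thus $\chi^*$ evaluates $\chi$ intuitionistically along $\leq$.
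If $L$ is a cofinal subframe superintuitionistic logic, then $\Sf\oplus\{\chi^*\mid\chi\in L\}$ is a cofinal subframe logic which contains $\chi^*$ exactly when $\chi\in L$ \cite[Sections~9.6 and~11.3]{CZ97}.

Finally, let $\bw_n=\bigvee_{i\leq n}(x_i\to\bigvee_{j\neq i}x_j)$.
The logic $\BW_n=\IPC+\bw_n$ is the logic of the finite posets of width at most $n$ \cite{CZ97}.
For $\Lambda$ one of the subframe logics $\wK$, $\Kf$, $\Sf$, $\Grz$, $\GL$, put $\Lambda\BW_n=\Lambda\oplus\bw_n^*$.
This is again a subframe logic.
Indeed, a definable upset $A$ of a definable submodel $Y$ is the trace on $Y$ of the definable upset $W\setminus\down(Y\setminus A)$, so if the submodel refutes an instance of $\bw_n^*$, then so does the model.
Consequently, $\Lambda\BW_n$ is decidable and is the logic of the finite $\Lambda$-frames of width at most $n$.
In particular, $\chi^*\in\Lambda\BW_n$ iff $\chi\in\BW_n$.

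\section{Towards the Selection of a Unifier}\label{sec:towards}

In this section we introduce the two operations that alternate in our construction.
For this section and the next, fix a strongly cofinal subframe logic $\Lambda$ extending $\wK$ and a formula $\varphi$ with parameters $P$ and variables $X$.
Let $\fU$ be the universal $\Lambda$-model over $P$, with frame $\langle W,R\rangle$.

\begin{definition}[Solution]
A \emph{solution} of $\varphi$ is an expansion of $\fU$ by a valuation of $X$ in which $\varphi$ is true at every point.
The valuation need not be definable.
\end{definition}

Let $\Sigma$ consist of the subformulas of $\varphi$ and of $\Diamond\top$, and put $\Theta=\{\psi\mid\Diamond\psi\in\Sigma\}$.
A \emph{type} is a set $t\subseteq\Sigma$ whose characteristic function respects $\top$ and the Boolean connectives.
We write $t^\Diamond=\{\psi\in\Theta\mid\Diamond\psi\in t\}$.
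The type of a point in a model is the set of members of $\Sigma$ true at it.

Since the type of a point is not known in advance, we call the point eliminable if it \emph{can be given} a type that shows its predecessors nothing new.

\begin{definition}[Eliminability]\label{def:elim}
Let $B\subseteq\Theta$ and $e\subseteq P$.
The pair $\langle B,e\rangle$ is \emph{eliminable} if there is a type $t$ such that
\[
\varphi\in t,\qquad t\cap P=e,\qquad t\cap\Theta\subseteq t^\Diamond=B.
\]
In that case we fix such a type and denote it by $t(B,e)$.
\end{definition}

No pair $\langle\emptyset,e\rangle$ is eliminable, because $\top\in t\cap\Theta$ for every type $t$.

Next we turn to the final clusters outside an upset.
Their union need not be definable by a formula of small depth, so we enlarge it by the points that behave like members of such a cluster.
The resulting partition plays the role of the diagram bisimulation of \cite{SV26}.

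\begin{definition}[Top layer]\label{def:top}
Let $U\subseteq W$ be an upset, $D=W\setminus U$, and $\cC$ a finite family of subsets of $U$.
The \emph{span} of $w$ is $\spn(w)=\{C\in\cC\mid R(w)\cap C\neq\emptyset\}$.
For $\cS\subseteq\cC$ and $I\subseteq E\subseteq\mathcal P(P)$, let $T(\cS,E,I)$ be the set of $w\in D$ such that every $v\in\up w\cap D$ satisfies
\[
\spn(v)=\cS,\qquad\pr(v)\in E,\qquad
\{\pr(u)\mid u\in R(v)\cap D\}=E\setminus(I\cap\{\pr(v)\}).
\]
Let $\Top(U,\cC)$ be the union of all these sets.
Its \emph{cells} are the non-empty sets of the form $T(\cS,E,I,e)=\{w\in T(\cS,E,I)\mid\pr(w)=e\}$.
\end{definition}

\begin{lemma}\label{lem:top}
Let $T=\Top(U,\cC)$.
\begin{enumerate}
\item $U\cup T$ is an upset, and $T$ is a union of clusters containing every final cluster of $D$.
\item The cells form a finite partition of $T$. Points of the same cell satisfy the same parameters and see points of the same cells and of the same members of $\cC$.
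\item If $U$ and the members of $\cC$ are definable in $\fU$ with modal depth at most $d$, then the cells are definable with modal depth at most $d+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $T(\cS,E,I)$ is upward closed within $D$, so $U\cup T$ is an upset and $T$ is a union of clusters.
Let $C$ be a final cluster of $D$.
Its points have a common span $\cS$.
Put $E=\{\pr(v)\mid v\in C\}$, and let $I$ consist of those $e\in E$ that are realized in $C$ by just one point, this point being irreflexive.
Since distinct points of $C$ see each other, $C\subseteq T(\cS,E,I)$.

(ii) If $w\in T(\cS,E,I)$, then $\cS=\spn(w)$ and $E=\{\pr(v)\mid v\in\up w\cap D\}$.
Moreover, for $v\in\up w\cap D$ we have $\pr(v)\in I$ iff $v$ sees no point of $D$ with the same parameters.
So $w$ determines $\cS$, $E$ and $I$, and the cells are disjoint.
A point of $T(\cS,E,I,e)$ sees exactly the members $\cS$ of $\cC$ and the cells $T(\cS,E,I,e')$ with $e'\in E\setminus(I\cap\{e\})$.

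(iii) The displayed condition on $v$ has modal depth at most $d+1$, and the quantification over $\up w$ adds one $\boxdot$.
\end{proof}

\section{Selection with an Unknown Valuation}\label{sec:construction}

In this section we turn a solution into a definable solution.
Fix a solution $\fS$ of $\varphi$.

\begin{construction}\label{constr}
For $i\in\mathbb N$ we define an upset $U_i$ of \emph{settled} points, a set $Y_i\subseteq U_i$ of \emph{selected} points, a finite partition $\cC_i$ of $Y_i$, and a type $\tau(w)$ for each $w\in U_i$.
We write
\[
B_i(w)=\bigcup\{\tau(y)\cap\Theta\mid y\in R(w)\cap Y_i\},
\]
and call $w$ \emph{$i$-eliminable} if $\langle B_i(w),\pr(w)\rangle$ is eliminable.

Start with $U_0=Y_0=\cC_0=\emptyset$.
Stage $i+1$ consists of two steps.

\emph{Selection.}
Let $T_i=\Top(U_i,\cC_i)$ and $Y_{i+1}=Y_i\cup T_i$, and obtain $\cC_{i+1}$ by adding the cells of $T_i$ to $\cC_i$.
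Let $\fN_{i+1}=\fU\res Y_{i+1}$.
For $y\in T_i$, let $\tau(y)$ be the type of the point $u_{\fN_{i+1}}(y)$ in $\fS$.

\emph{Elimination.}
Let $U_{i+1}$ be the set of $w$ such that every point of $\up w\setminus(U_i\cup T_i)$ is $(i+1)$-eliminable.
For $w\in U_{i+1}\setminus(U_i\cup T_i)$, put $\tau(w)=t(B_{i+1}(w),\pr(w))$.
\end{construction}

Clearly $U_{i+1}$ is an upset containing $U_i\cup T_i$, and $Y_j\cap U_i=Y_i$ for $j\geq i$.
Note that $\tau(y)$ is in general not the type of $y$ in $\fS$: we first delete the unselected points, and only then look up $y$ in the universal model.
The first item of the next lemma shows that this is possible.

\begin{lemma}\label{lem:basic}
The following hold for every $i$.
\begin{enumerate}
\item $Y_i$ is a union of clusters, $U_i\subseteq\down Y_i$, and $\fN_i=\fU\res Y_i$ is a $P$-model or empty.
\item $\tau$ is constant on each member of $\cC_i$.
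\item If $w\in U_i$, then $\varphi\in\tau(w)$, $\tau(w)\cap P=\pr(w)$ and $\tau(w)^\Diamond=B_i(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We argue by induction.
By Lemma~\ref{lem:top}(i) and the induction hypothesis, $Y_{i+1}$ is a union of clusters, cofinal in the upset $U_i\cup T_i$.
So $\fN_{i+1}$ is a $P$-model by Proposition~\ref{prop:subframe}(ii), and stage $i+1$ is well defined.
A point $w\in U_{i+1}\setminus(U_i\cup T_i)$ is $(i+1)$-eliminable, so $B_{i+1}(w)\neq\emptyset$ and $w$ sees a point of $Y_{i+1}$.

(ii) For $j\leq i$, the model $\fN_j$ is a generated submodel of $\fN_i$.
Hence, for every $y\in Y_i$, $\tau(y)$ is the type of $u_{\fN_i}(y)$ in $\fS$.
By Lemma~\ref{lem:top}(ii) and induction, the equivalence relation given by $\cC_i$ is a bisimulation on $\fN_i$.
So $u_{\fN_i}$ is constant on each member of $\cC_i$.

(iii) For $w\in Y_i$ this holds because $u_{\fN_i}$ is a bounded morphism and $\fS$ is a solution.
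Otherwise $w$ was eliminated at some stage $j\leq i$.
Then $R(w)\cap Y_i=R(w)\cap Y_j$, so $B_i(w)=B_j(w)$, and Definition~\ref{def:elim} applies.
\end{proof}

The construction stops after a number of stages that depends only on $\varphi$.

\begin{lemma}\label{lem:termination}
If $w\notin U_i$, then $|B_i(w)|\geq i$.
Consequently, $U_N=W$ for $N=|\Theta|+1$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial.
Assume the claim for $i$ and let $w\notin U_{i+1}$.
As $\up w$ is finite, it contains a final cluster $C$ of $W\setminus U_i$, and $C\subseteq T_i$.

Some $v\in C$ is not $i$-eliminable.
For $i=0$ this holds since $B_0(v)=\emptyset$.
For $i>0$, every point of $\up C\setminus(U_{i-1}\cup T_{i-1})$ outside $C$ lies in $U_i$ and is therefore $i$-eliminable.
If the points of $C$ were $i$-eliminable as well, we would have $C\subseteq U_i$.

Put $B=(\tau(v)\cap\Theta)\cup B_{i+1}(v)$, so that $B_i(v)\subseteq B$.
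If equality held, then by Lemma~\ref{lem:basic}(iii) the type $\tau(v)$ would witness that $v$ is $i$-eliminable.
Hence $|B|>|B_i(v)|\geq i$.
Since $w$ lies outside the upset $U_i\cup T_i$, it is not in $\up v$, and so it sees every point of $\up v$.
Therefore $B\subseteq B_{i+1}(w)$.
\end{proof}

Let $\fU^\tau$ be the expansion of $\fU$ in which $x\in X$ is true at $w$ iff $x\in\tau(w)$.

\begin{proposition}\label{prop:definable}
$\fU^\tau$ is a solution of $\varphi$, and the truth set of each $x\in X$ in it is definable in $\fU$ with modal depth at most $4N$.
\end{proposition}
\begin{proof}
We first show that, for every $w\in W$,
\begin{equation}\label{eq:coherent}
\tau(w)^\Diamond=\bigcup\{\tau(v)\cap\Theta\mid v\in R(w)\}.
\end{equation}
The left side is $B_N(w)$, which is the contribution of the selected successors to the right side.
Let $v\in R(w)\setminus Y_N$.
Then $v$ was eliminated, so $\tau(v)\cap\Theta\subseteq\tau(v)^\Diamond=B_N(v)$.
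If $y\in R(v)\cap Y_N$, then $y\neq w$, for otherwise $v$ would belong to the cluster of $y$ and hence to $Y_N$.
By weak transitivity, $y\in R(w)$.
Thus $B_N(v)\subseteq B_N(w)$, proving \eqref{eq:coherent}.

From \eqref{eq:coherent} and Lemma~\ref{lem:basic}(iii), an induction on formulas in $\Sigma$ shows that $\tau(w)$ is the type of $w$ in $\fU^\tau$.
In particular, $\varphi$ is true everywhere.

For definability, suppose that $U_i$ and the members of $\cC_i$ are definable with depth at most $4i$.
By Lemma~\ref{lem:top}(iii), the members of $\cC_{i+1}$ are definable with depth at most $4i+2$.
By Lemma~\ref{lem:basic}(ii), $B_{i+1}(w)$ depends only on which of them $w$ sees.
So each set $\{w\mid B_{i+1}(w)=B,\ \pr(w)=e\}$ is definable with depth at most $4i+3$, and $U_{i+1}$ with depth at most $4i+4$.
The truth set of $x$ is a Boolean combination of the sets just considered, for $i<N$.
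\end{proof}

\section{Projectivity via Extensions}\label{sec:projective}

In this section we prepare the proof of Theorem~\ref{C}.
Recall that a formula $\pi$ is \emph{projective} if it has a unifier $\theta$ with $\boxdot\pi\to(\theta x\leftrightarrow x)\in\Lambda$ for all variables $x$.
We express this as a unification problem with additional parameters, so that it suffices to find a solution.

\begin{definition}[Extensible]
A logic $\Lambda$ is \emph{extensible} if, whenever $C$ is a non-final cluster of a finite $\Lambda$-frame, placing $C$ below all points of a non-empty finite $\Lambda$-frame yields a $\Lambda$-frame.
\end{definition}

The logic $\wK$ is extensible, as this operation preserves weak transitivity.

Let $\varphi$, $P$, $X$, $\Sigma$ and $\Theta$ be as in Section~\ref{sec:towards}.
For a type $t$, let $\hat t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$.
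For a set $\cT$ of types, put $\pi_\cT=\bigvee_{t\in\cT}\hat t$.
Choose fresh parameters $q_x$ for $x\in X$, let $\pi'_\cT$ result from $\pi_\cT$ by replacing each $x$ with $q_x$, and put
\[
\xi_\cT=\pi_\cT\land\Bigl(\boxdot\pi'_\cT\to\bigwedge_{x\in X}(x\leftrightarrow q_x)\Bigr).
\]

\begin{proposition}\label{prop:extensible}
Let $\Lambda$ be an extensible strongly cofinal subframe logic extending $\wK$, and $\sigma$ a unifier of $\varphi$.
There is a set $\cT$ of types, each containing $\varphi$, such that $\sigma\pi_\cT\in\Lambda$ and $\xi_\cT$ has a solution.
\end{proposition}
\begin{proof}
Let $\cT$ consist of the types $t$ for which $\sigma\hat t$ is satisfiable in a finite $\Lambda$-frame.
Each of them contains $\varphi$, and $\sigma\pi_\cT\in\Lambda$ by Proposition~\ref{prop:subframe}(i).

Consider the universal model over the parameters of $\xi_\cT$.
On the upset where $\boxdot\pi'_\cT$ holds, give each $x$ the value of $q_x$.
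Then the second conjunct of $\xi_\cT$ holds everywhere, and the points of this upset have their types in $\cT$.
We extend the valuation to the remaining clusters $C$, by induction on the size of $\up C$, keeping all types in $\cT$.

Suppose that $Z=\up C\setminus C$ has been dealt with.
For $z\in Z$ of type $t_z$, choose a model $\fM_z$ on a finite $\Lambda$-frame, generated by a point satisfying $\sigma\hat t_z$.
For $\psi\in\Theta$, the formula $\psi$ holds somewhere in $\up z$ iff $\psi\in t_z$ or $\Diamond\psi\in t_z$, that is, iff $\sigma\psi$ holds somewhere in $\fM_z$.

Form $\fM$ by placing a copy of $C$ below the disjoint union of the $\fM_z$, keeping the valuation of $P$ on the copy and making all other atoms false there.
The frame of $\fM$ is a $\Lambda$-frame: by extensibility if $Z\neq\emptyset$, and because $C$ is an upset of the universal model otherwise.
Make $x$ true at $c\in C$ iff $\sigma x$ is true at the copy of $c$.
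By the previous paragraph and induction on $\chi\in\Sigma$, the formula $\chi$ holds at $c$ iff $\sigma\chi$ holds at its copy.
So the type of $c$ lies in $\cT$.
\end{proof}

\section{Grids via the Width Bound}\label{sec:grids}

In this section we reduce an undecidable problem to admissibility in the logics of width $n$, for a fixed $n\geq4$.
We begin with the problem.

\begin{definition}[Filling]
A \emph{board} consists of a finite set $V$ of vertices, a reflexive and symmetric \emph{adjacency} relation on $V$, and sets $A_1,A_2,Z_1,Z_2\subseteq V$.
A \emph{filling} is a map $g\colon\{0,\dots,k_1\}\times\{0,\dots,k_2\}\to V$, for some $k_1,k_2\geq1$, such that
\begin{itemize}
\item $g(u)$ and $g(u')$ are adjacent whenever $|u_1-u'_1|\leq1$ and $|u_2-u'_2|\leq1$, and
\item for $h\in\{1,2\}$, we have $g(u)\in A_h$ if $u_h=0$, and $g(u)\in Z_h$ if $u_h=k_h$.
\end{itemize}
\end{definition}

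The next lemma is a variant of the argument in \cite{GK99,HR97}.

\begin{lemma}\label{lem:filling}
The set of boards that have a filling is $\Sigma^0_1$-hard.
\end{lemma}
\begin{proof}
The word problem for finite group presentations is $\Sigma^0_1$-hard \cite[Chapter~12]{Rot95}.
Given a presentation and a word, attach to the presentation complex the mapping cylinder of a loop representing the word, and triangulate.
This effectively yields a finite simplicial complex $K$ with a subcomplex $C$, a circle with at least four edges, which is null-homotopic in $K$ iff the word is trivial.
Divide $C$ into four consecutive arcs and subdivide $K$ barycentrically.
Now any set of vertices pairwise joined by edges spans a simplex, and an edge with both ends in one arc lies in that arc.
Let $V$ be the set of vertices, adjacent if equal or joined by an edge, and let $A_1,A_2,Z_1,Z_2$ be the vertex sets of the arcs in cyclic order.

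Given a filling, cut each unit square into two triangles and extend linearly.
We obtain a continuous map from a rectangle to $K$ sending each side into the corresponding arc, and hence each corner to the common end of two arcs.
As arcs are contractible, the boundary loop is homotopic to $C$.
So $C$ is null-homotopic.

Conversely, suppose that $C$ is null-homotopic, and take a continuous $F\colon[0,1]^2\to K$ sending the sides onto the corresponding arcs.
By the Lebesgue number lemma there is $k\geq1$ such that, for each $u\in\{0,\dots,k\}^2$, the map $F$ sends all points within distance $1/k$ of $u/k$, in the maximum norm, into the open star of a single vertex $g(u)$.
If $u$ and $u'$ differ by at most $1$ in each coordinate, then $g(u)$ and $g(u')$ are both vertices of the smallest simplex containing $F(u/k)$, so they are adjacent.
If $u/k$ lies on a side, this simplex lies in the corresponding arc.
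Thus $g$ is a filling.
\end{proof}

Fix a board.
The idea is to read a position in the grid as a pair of depths in two ladders, each of width two.
A \emph{pointer} is an additional point attached to one ladder.
The width bound prevents any point below pointers to both ladders from reaching much deeper into a ladder than the pointers do.
A substitution may make the ladders as long as it likes, but it must assign adjacent vertices to neighbouring positions.

\begin{definition}[Labelling]\label{def:labelling}
Take disjoint \emph{groups} of new symbols, called \emph{marks}:
\[
G_h=\{t_h,p_h,q_h,s_h,e_h\}\quad(h=1,2),\qquad G_j=\{d_j\}\quad(3\leq j\leq n-2).
\]
Throughout, $h$ ranges over $\{1,2\}$ and $\bar h=3-h$.
A \emph{labelling} of a frame assigns to each point $w$ a set $f(w)$ of marks and vertices such that $w\leq v$ implies $f(v)\subseteq f(w)$.
We write $\mu(w)$ for the set of marks in $f(w)$.
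A point $w$ is
\begin{itemize}
\item \emph{pure} if $\mu(w)$ is contained in one group,
\item an \emph{$h$-pointer} if $\{t_1,t_2,p_h,q_h\}\subseteq\mu(w)\subseteq G_h\cup\{t_{\bar h}\}$,
\item \emph{active} if $\up w$ contains a $1$-pointer and a $2$-pointer, and $\mu(w)$ contains every $d_j$,
\item a \emph{seed} if each of the sets $\{t_h\}$, $\{t_h,p_h\}$, $\{t_h,q_h\}$, $G_h$ and $\{d_j\}$, for all $h$ and $j$, equals $\mu(v)$ for some $v\geq w$.
\end{itemize}
The labelling is \emph{correct} if every point $w$ satisfies the following conditions.
\begin{itemize}
\item[(L1)] Every mark of $w$ is a mark of some pure $v\geq w$.
\item[(L2)] If $w$ is active, then $f(w)\cap V$ is a non-empty set of pairwise adjacent vertices, which is contained in $A_h$ if $s_h\notin\mu(w)$, and in $Z_h$ if $e_h\in\mu(w)$.
\end{itemize}
\end{definition}

To express these notions, call a property of points \emph{constructible} if it is defined, uniformly in all intuitionistic models, by a classical Boolean combination of statements $w\Vdash\chi$.
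Such a property can be written as a finite disjunction of conditions `$w\Vdash\gamma_i$ and $w\nVdash\delta_i$'.
Then
\begin{equation}\label{eq:constructible}
w\Vdash\bigwedge_i(\gamma_i\to\delta_i)\quad\text{iff}\quad\text{no $v\geq w$ has the property.}
\end{equation}
In particular, lying below a point with a constructible property is again constructible.

Take a variable $x_a$ for each mark or vertex $a$.
Intuitionistic valuations of these variables correspond to labellings via $f(w)=\{a\mid w\nVdash x_a\}$.
All the properties in Definition~\ref{def:labelling} are constructible.
By \eqref{eq:constructible} we can therefore compute from the board intuitionistic formulas $\alpha$ and $\beta$ such that $\alpha$ is true throughout a model iff its labelling is correct, and $\beta$ is refuted exactly at the seeds.

\begin{proposition}\label{prop:filling-to-unifier}
If the board has a filling, then there is a substitution $\sigma$ with $\sigma\alpha\in\BW_n$ and $\sigma\beta\notin\BW_n$.
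\end{proposition}
\begin{proof}
By repeating its last row and column, we may assume that the filling $g$ is defined on $\{0,\dots,k\}^2$ and that $g(u)\in Z_h$ whenever $u_h\geq k-1$.
Let $S$ be the poset with elements $t_h$, $p_h^i$, $q_h^i$ and $d_j$, where $0\leq i\leq k$.
The elements strictly above $p_h^i$, and likewise those strictly above $q_h^i$, are $t_h$ and all $p_h^l,q_h^l$ with $l<i$.
The elements $t_h$ and $d_j$ are maximal.

Take a variable $y_s$ for each $s\in S$, and consider any model for these variables on a finite poset of width at most $n$.
By recursion from the top of $S$, call a point $v$ a \emph{copy} of $s$ if $\{s'\mid v\nVdash y_{s'}\}=\up s$ and $\up v$ contains a copy of every $s'>s$.
Let $\spn(w)$ be the set of $s\in S$ with a copy in $\up w$.
This is an upset of $S$, and a copy of $s$ has span $\up s$.
Let $\ell_h(w)$ be the greatest $i$ such that $p_h^i$ or $q_h^i$ is in $\spn(w)$, or $-1$ if there is none.

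We define a labelling.
Give $w$ the marks $t_h$, $p_h$, $q_h$, $d_j$ according as $t_h$, $p_h^0$, $q_h^0$, $d_j$ belong to $\spn(w)$.
Give it the mark $s_h$ if $\ell_h(w)\geq1$, and $e_h$ if $\ell_h(w)=k$.
The marks determine the active points, at which $\ell_1,\ell_2\geq0$, and we put
\[
f(w)\cap V=\{g(\ell_1(v),\ell_2(v))\mid v\geq w\text{ is active}\}.
\]
For each $a$, the condition $a\in f(w)$ says that $w$ lies below a point with a certain constructible property.
By \eqref{eq:constructible} there is a formula $\sigma x_a$, independent of the model, which is refuted exactly where $a\in f(w)$.

To prove $\sigma\alpha\in\BW_n$, we check that $f$ is correct.
Condition (L1) holds because copies are pure and every mark of $w$ is a mark of a copy in $\up w$.
For (L2), let $w\leq v$ be active and let $a\geq v$ be an $h$-pointer.
We claim that $\ell_h(w)\leq\ell_h(a)+1$.
Otherwise, for $i=\ell_h(a)+1$, the span of $w$ contains the $n$ pairwise incomparable elements
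\[
p_h^i,\quad q_h^i,\quad p_{\bar h}^0,\quad q_{\bar h}^0,\quad d_3,\ \dots,\ d_{n-2}.
\]
Choose a copy of each in $\up w$.
The span of $a$ contains none of these elements.
It does contain both $t_1$ and $t_2$, which the span of a copy never does.
So the $n$ copies and $a$ have spans that are pairwise incomparable under inclusion, and they form an antichain of $n+1$ points in $\up w$.
This contradiction proves the claim.

It follows that $\ell_h(w)-1\leq\ell_h(v)\leq\ell_h(w)$ for every active $v\geq w$.
Hence the vertices in $f(w)$ are pairwise adjacent, and there is at least one as $w$ is active.
If $s_h\notin\mu(w)$, then $\ell_h(v)=0$ for all these $v$, and if $e_h\in\mu(w)$, then $\ell_h(v)\geq k-1$.
This establishes (L2).

Finally, add a root to $S$, and refute $y_s$ exactly on $\down s$.
This poset has width $n$, each $s\in S$ is a copy of itself, and the root is a seed, as witnessed by $t_h$, $p_h^0$, $q_h^0$, $p_h^k$ and $d_j$.
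Thus $\sigma\beta\notin\BW_n$.
\end{proof}

For the converse we have to find a grid below an arbitrary seed.

\begin{proposition}\label{prop:unifier-to-filling}
If $\alpha/\beta$ is not admissible in $\BW_n$, or $\alpha^*/\beta^*$ is not admissible in one of the modal logics in Theorem~\ref{D}, then the board has a filling.
\end{proposition}
\begin{proof}
Let $\sigma$ unify the premise but not the conclusion.
In any model on a frame of the logic, put $a\in f(w)$ iff $w$ refutes $\sigma x_a$, or $\boxdot\sigma x_a$ in the modal case.
This labelling is correct, and $f(w)$ depends only on the submodel generated by $w$.
Moreover, there is a model $\fM$ on a finite frame of the logic that is generated by a seed.

In $\fM$ define
\[
O=\{v\mid\mu(v)\subseteq\{t_1,t_2\}\},\qquad H_h=\{v\mid\mu(v)\subseteq G_h\}\setminus O.
\]
Both $O$ and $O\cup H_h$ are upsets.
Choose points $b_h,c_h\in H_h$ with $\mu(b_h)=\{t_h,p_h\}$ and $\mu(c_h)=\{t_h,q_h\}$.
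For each $j$ choose a final cluster $D_j$ of $\{v\mid\mu(v)=\{d_j\}\}$, so that $\up D_j\subseteq D_j\cup O$.
Points from different sets among $H_1,H_2,D_3,\dots,D_{n-2}$ are incomparable, since their sets of marks are.
Hence $H_h$ contains no antichain of three points: together with $b_{\bar h}$, $c_{\bar h}$ and a point of each $D_j$, it would violate the width bound.

Choose upsets
\[
O\cup\up b_h\cup\up c_h=U^h_0\subset U^h_1\subset\dots\subset U^h_{k_h}=O\cup H_h,
\]
each obtained from its predecessor by adding one cluster.
No point of $U^h_0$ has the mark $s_h$, while some point of $H_h$ has all marks in $G_h$.
In particular, $k_h\geq1$.
Extend $\fM$ by the following new points:
\begin{itemize}
\item $a^h_i$ for $i\leq k_h$, placed below $U^h_i$;
\item $z_{il}$ for $i\leq k_1$ and $l\leq k_2$, placed below $a^1_i$, $a^2_l$ and all $D_j$;
\item $r_{il}$ for $i<k_1$ and $l<k_2$, placed below $z_{il}$, $z_{i+1,l}$, $z_{i,l+1}$ and $z_{i+1,l+1}$.
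\end{itemize}
A new point sees the listed points and everything above them.
It is irreflexive in the case of $\GL\BW_n$ and reflexive otherwise, and all atoms are false at it.

We claim that the extension has width at most $n$.
Every new point lies above some $r_{il}$, so it suffices to consider an antichain $Q\subseteq\up r_{il}\setminus\{r_{il}\}$.
If $Q$ meets $O$, then it contains no new point, and $|Q|\leq n$ because $\fM$ is rooted.
Otherwise $Q$ consists of some of the four $z$-points above $r_{il}$, points of the clusters $D_j$, and points of
\[
K_1=(U^1_{i+1}\setminus O)\cup\{a^1_i,a^1_{i+1}\},\qquad
K_2=(U^2_{l+1}\setminus O)\cup\{a^2_l,a^2_{l+1}\}.
\]
For each of the two new points $a\in K_h$, the set $K_h\setminus\up a$ is a chain.
Indeed, for $h=1$ it is either $\{a^1_i\}$, or the cluster $U^1_{i+1}\setminus U^1_i$ together with $a^1_{i+1}$, and similarly for $h=2$.
Combined with the bound for $H_h$, this shows that antichains in $K_h$ have at most two points.
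We distinguish two cases.

\emph{Case 1.}
$Q$ contains no $z$-point.
Then $|Q|\leq2+2+(n-4)=n$.

\emph{Case 2.}
$Q$ contains a $z$-point.
This point lies below all $D_j$ and below a new point of each $K_h$.
So $Q$ avoids the $D_j$ and has at most one point in each $K_h$.
Every point of $K_1\cup K_2$ lies above at least two of the four $z$-points.
Hence either $Q$ consists of $z$-points only, or it contains at most two of them.
In both cases $|Q|\leq4$.

The extension is therefore based on a frame of the logic.
Its labelling is correct and agrees with the old one on $\fM$.
Every new point lies below $O$, so it has the marks $t_1$ and $t_2$ and is not pure.
By (L1), its marks are exactly those of the old points above it.
Consequently, $a^h_i$ is an $h$-pointer, and all $z_{il}$ and $r_{il}$ are active.

Using (L2), choose $g(i,l)\in f(z_{il})\cap V$.
The four values of $g$ on a unit square lie in one set $f(r_{il})$, so they are pairwise adjacent.
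The point $z_{0l}$ lacks the mark $s_1$, and $z_{k_1l}$ has the mark $e_1$, whence $g(0,l)\in A_1$ and $g(k_1,l)\in Z_1$.
The second coordinate is symmetric.
Thus $g$ is a filling.
\end{proof}

\section{The Decision Problems}\label{sec:main}

We can now derive the four theorems announced in the introduction, beginning with the criterion for unifiability.

\begin{mainagain}
Let $\Lambda$ be a strongly cofinal subframe logic extending $\wK$, and let $\varphi$ be a formula with $m$ subformulas of the form $\Diamond\psi$.
The following are equivalent.
\begin{enumerate}
\item $\varphi$ has a unifier in $\Lambda$.
\item $\varphi$ has a solution.
\item $\varphi$ has a unifier in $\Lambda$ that sends the variables of $\varphi$ to formulas of modal depth at most $4m+8$ in the parameters of $\varphi$.
\end{enumerate}
\end{mainagain}
\begin{proof}
If $\sigma$ is a unifier, make all atoms other than the parameters of $\varphi$ false in $\fU$, and evaluate each $\sigma x$.
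Taking these sets as the values of the variables gives a solution.
If $\varphi$ has a solution, let $\sigma x$ be the formula defining $x$ in Proposition~\ref{prop:definable}.
Its depth is at most $4(|\Theta|+1)\leq4m+8$.
The formula $\sigma\varphi$ is true throughout $\fU$ and contains only parameters of $\varphi$, so it belongs to $\Lambda$.
The implication from (iii) to (i) is trivial.
\end{proof}

\begin{mainagain}
Let $\Lambda$ be a strongly cofinal subframe logic extending $\wK$, or a cofinal subframe superintuitionistic logic.
Then unification with parameters in $\Lambda$ is decidable if and only if $\Lambda$ is decidable.
\end{mainagain}
\begin{proof}
A formula without variables is unifiable iff it is a theorem, which gives one direction.
Suppose that $\Lambda$ is decidable.
Up to equivalence in $\mathbf K$, there are finitely many formulas of a given modal depth in given atoms, and they can be listed effectively.
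In the modal case, it therefore suffices to test the finitely many substitutions described in Theorem~\ref{A}(iii).

In the superintuitionistic case, let $\Lambda'=\Sf\oplus\{\chi^*\mid\chi\in\Lambda\}$.
If $\sigma$ unifies $\varphi$ in $\Lambda$, then $x\mapsto(\sigma x)^*$ unifies $\varphi^*$ in $\Lambda'$.
By Theorem~\ref{A}, $\varphi^*$ then has a unifier $\theta$ over its own parameters whose depth is bounded by a number $d$ computable from $\varphi$.
Obtain $\theta'x$ from $\theta x$ by replacing every parameter $p$ with $p^*$.
Since parameters occur in $\varphi^*$ only in the form $p^*$, and $\boxdot\boxdot p$ is equivalent to $\boxdot p$, also $\theta'$ unifies $\varphi^*$.

In $\Sf$, the box of a Boolean combination of formulas $\chi^*$ is equivalent to the translation of a conjunction of implications, as in \eqref{eq:constructible}.
By induction on depth, $\Box\theta'x$ is thus equivalent to $\chi_x^*$ for some intuitionistic $\chi_x$, in the parameters of $\varphi$, with at most $d+1$ nested implications.
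The substitution $x\mapsto\chi_x$ unifies $\varphi$ in $\Lambda$.
Again there are only finitely many such substitutions up to equivalence in $\IPC$, and they can be listed and tested.
\end{proof}

Next we apply the criterion to the formulas $\xi_\cT$ of Section~\ref{sec:projective}.

\begin{mainagain}
In $\wK$, and in every decidable extensible strongly cofinal subframe logic extending it, a finite complete set of unifiers can be computed for each formula with parameters.
Hence admissibility of rules with parameters is decidable in these logics.
\end{mainagain}
\begin{proof}
Let $\Lambda$ be such a logic and $\varphi$ a formula.
For each set $\cT$ of types containing $\varphi$, decide by Theorem~\ref{B} whether $\xi_\cT$ is unifiable.
If it is, find a unifier $\eta$ as in Theorem~\ref{A}(iii).
For $x\in X$, obtain $\theta_\cT x$ from $\eta x$ by replacing each $q_y$ with $y$, and let $\theta_\cT$ fix all other variables.
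Making the same replacement in the theorem $\eta\xi_\cT$ gives
\[
\theta_\cT\pi_\cT\in\Lambda\qquad\text{and}\qquad
\boxdot\pi_\cT\to(\theta_\cT x\leftrightarrow x)\in\Lambda\quad\text{for all variables }x.
\]
Since $\pi_\cT$ implies $\varphi$, each $\theta_\cT$ unifies $\varphi$.

Let $\sigma$ be any unifier of $\varphi$, and take $\cT$ as in Proposition~\ref{prop:extensible}.
By Theorem~\ref{A}, $\xi_\cT$ is unifiable, so $\theta_\cT$ is defined.
As $\sigma\pi_\cT\in\Lambda$, applying $\sigma$ to the second formula above yields $\sigma\theta_\cT x\leftrightarrow\sigma x\in\Lambda$.
So the substitutions $\theta_\cT$ form a complete set.
Finally, $\varphi/\psi$ is admissible iff $\theta_\cT\psi\in\Lambda$ for each of them.
\end{proof}

It remains to combine the results of Section~\ref{sec:grids}.

\begin{mainagain}
For every $n\geq4$, the set of admissible parameter-free rules of each of $\BW_n$, $\wK\BW_n$, $\Kf\BW_n$, $\Sf\BW_n$, $\Grz\BW_n$ and $\GL\BW_n$ is $\Pi^0_1$-complete.
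In particular, it has no recursively enumerable basis.
\end{mainagain}
\begin{proof}
These logics are decidable, so admissibility is in $\Pi^0_1$.
By Propositions~\ref{prop:filling-to-unifier} and~\ref{prop:unifier-to-filling}, the rule $\alpha/\beta$ computed from a board is admissible in $\BW_n$ iff the board has no filling.
The same holds for $\alpha^*/\beta^*$ in the modal logics, since for $\sigma$ as in Proposition~\ref{prop:filling-to-unifier} the substitution $x\mapsto(\sigma x)^*$ unifies $\alpha^*$ but not $\beta^*$.
Hardness now follows from Lemma~\ref{lem:filling}.
The rules derivable from a recursively enumerable basis would form a recursively enumerable set, which a $\Pi^0_1$-complete set is not.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have used iterative selection to make solutions of formulas definable, and have seen that unification with parameters and admissibility behave differently on subframe logics.
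The proofs locate the difference.
Selection bounds the depth needed to make a premise true everywhere.
To refute a conclusion as well, a unifier also needs a finite model in which the conclusion fails, and in width four the size of this model has no computable bound.

Our reduction uses two ladders of width two side by side, and we do not know whether admissibility is decidable in $\BW_2$ or $\BW_3$.
More generally, one may ask for a description of the finitely axiomatizable subframe logics with decidable admissibility.

The algorithm behind Theorem~\ref{B} searches through all formulas of linear modal depth, and is therefore not elementary.
It would be interesting to know whether an elementary bound holds for every finitely axiomatizable subframe logic.

\end{document}
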